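\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Finding the Largest Empty Rectangle Containing\\ a Query Point with Linear Storage or in Optimal Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given $n$ points in an axis-parallel rectangle $B$, we wish to report, for a query point $q$, the largest axis-parallel rectangle in $B$ that contains $q$ and has none of the points in its interior. For every fixed $\eps>0$, we give a structure of size $O(n)$ with query time $O(\log^{1+\eps}n)$, and a structure of size $O(n\log^\eps n)$ with query time $O(\log n)$. Both are built deterministically in $O(n\log^{2+\eps}n)$ time. The best earlier bounds known to us are $O(n\log^2n)$ storage and $O(\log^2n\log\log n)$ query time. For integer coordinates we show that the optimal query time with $n\log^{O(1)}n$ storage is $\Theta(\log n/\log\log n)$.
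\end{abstract}

\section{Introduction}

Fix an axis-parallel rectangle $B$ and a set $P$ of $n$ points inside it. Call an axis-parallel rectangle $R\subseteq B$ \emph{empty} if no point of $P$ lies in its interior. Our task is to store $P$ so that, for any $q\in B$, we can quickly report an empty rectangle of maximum area among those containing $q$.

Augustine \emph{et al.}~\cite{Aug} achieved $O(\log n)$ query time with $O(n^2\log n)$ storage. Kaplan and Sharir~\cite{KS} gave the first near-linear structure; see also \cite{KMNS}. They attach partial inverse Monge matrices to the nodes of a two-dimensional range tree, and reduce a query to $O(\log^2n)$ submatrix maximum queries. Gawrychowski, Mozes, and Weimann~\cite{GMW14,GMW15} later answered submatrix queries in $O(\log\log n)$ time with linear storage, and proved this optimal. Placing their structure in the range tree gives the third line of the table below, which is the best previous solution that we know of. A further gain therefore requires a different reduction.

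\paragraph{Our result.}
We obtain the last three lines of the table, for any fixed $\eps>0$.

\begin{center}
\begin{tabular}{lll}
 & Storage & Query time\\ \hline
\cite{Aug} & $O(n^2\log n)$ & $O(\log n)$\\
\cite{KS,KMNS} & $O(n\alpha(n)\log^3n)$ & $O(\log^4n)$\\
\cite{KS,KMNS} with \cite{GMW15} & $O(n\log^2n)$ & $O(\log^2n\log\log n)$\\ \hline
Theorem~\ref{main}(a) & $O(n)$ & $O(\log^{1+\eps}n)$\\
Theorem~\ref{main}(b) & $O(n\log^\eps n)$ & $O(\log n)$\\
Theorem~\ref{tight} (integer coordinates) & $O(n\log^{1+\eps}n)$ & $O(\log n/\log\log n)$
\end{tabular}
\end{center}

Here $\alpha$ is the inverse Ackermann function. Preprocessing takes $O(n\log^{2+\eps}n)$ time, compared with $O(n\alpha(n)\log^4n)$ in \cite{KS}. The query time of Theorem~\ref{main}(b) is optimal for real coordinates, and that of Theorem~\ref{tight} matches a cell-probe lower bound which we also prove. We leave open whether linear storage and logarithmic query time are possible together.

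In outline, we arrange the areas of the empty rectangles that meet a horizontal line in a single matrix. This matrix is not Monge, but we can search it directly, which eliminates one level of the range tree. Moreover, for $m$ points the search structure can be kept in $O(m)$ \emph{bits}. The obstacle to such compression is that a breakpoint of the upper envelope of a few nearby rows may be at any column, and naming a column takes $\log m$ bits. We name instead one or two nearby rows that certify the breakpoint. A column can then be compared with the breakpoint by a constant number of area or height computations.

\paragraph{Related work.}
Restricting attention to rectangles that meet a line is standard in algorithms for the largest empty rectangle without a query point \cite{CDL,AS,Chan}. Chan's algorithm~\cite{Chan} takes $n2^{O(\log^*n)}\log n$ expected time. The Monge property of rectangle areas is exploited in \cite{AS,KS}.

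We borrow several other ideas. From \cite{KS} we take the view of rows as pseudo-segments, with a maximum stored for each piece of their envelope. From \cite{GMW14,GMW15} we take the treatment of a group of rows as one row, and the separate searches for candidate rows and candidate columns. Keeping a few bits per point at each level of a tree, and retrieving coordinates on demand, follows Chazelle~\cite{Chaz} and Chan, Larsen, and P\u{a}tra\c{s}cu~\cite{CLP}. Our lower bound is a reduction from P\u{a}tra\c{s}cu's butterfly reachability problem~\cite{Pat}. Like the reduction of Brodal and Larsen~\cite{BL} to skyline counting, it encodes an edge near the corner of a rectangle.

\section{Preliminaries}

As in \cite{KS}, the points have distinct $x$-coordinates and distinct $y$-coordinates. A closed rectangle of positive area contains $q$ if and only if it contains one of the four infinitesimal diagonal shifts of $q$. We may therefore assume that $q$ avoids all the horizontal and vertical lines of our construction.

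The model is a RAM with words of $\Theta(\log n)$ bits. A real coordinate occupies one cell, and is used only in additions, subtractions, multiplications, and comparisons. Storage is measured in words unless we say bits. Fix a small constant $\delta>0$, and let $\kappa=\Theta(\log^\delta n)$ be a power of two. Constant factors may depend on $\delta$.

\paragraph{Standard tools.}
We use the following facts.
\begin{enumerate}
\item[(T1)] An array of length $K$ can be encoded, in $O(K)$ time, in $O(K)$ bits from which the position of the maximum (or minimum) of any subarray is found in $O(1)$ time, without access to the array \cite{FH}.
\item[(T2)] Predecessor search among $K$ integers of $O(\log n)$ bits takes $O(\log\log n)$ time, with $K\log^{O(1)}n$ storage and deterministic preprocessing (the trie of \cite{Wil} with the dictionaries of \cite{HMP}).
\item[(T3)] A fusion tree \cite{FW} of degree $\kappa$ performs this search in $O(1+\log K/\log\log n)$ time. It has size $O(K)$ and is built from the sorted keys in $K\kappa^{O(1)}$ time.
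\item[(T4)] Suppose that each of $g\ge2$ functions is defined on an interval of integers, and that any two never tie and change order at most once on their common domain. Their upper envelope is a Davenport--Schinzel sequence of order $3$, so it has $O(g\alpha(g))=O(g\log g)$ pieces \cite{SA}.
\end{enumerate}

\paragraph{Retrieving points: A brief review.}
Let $T_0$ be the binary tree of height $\lceil\log n\rceil$ whose first $n$ leaves hold $P$ in $y$-order, and let $P_v$ be the set of points below a node $v$. A \emph{lookup} returns the $i$th leftmost point of $P_v$, given $v$ and $i$. Lookups take $O(\kappa)$ time with $O(n)$ storage, or $O(1)$ time with $O(\kappa n)$ storage \cite[Section~2.1]{CLP}.

We recall the method in order to bound its preprocessing. A \emph{jump} maps a position in the list of a node to the position of the same point $g$ levels lower. For $g=1$, a bit vector with rank queries does this with $O(1)$ bits per point. In general $O(g+\log\log n)$ bits per point suffice. Cut the list into chunks of length $2^g\lceil\log n\rceil$. Each point records its descendant node and the number of earlier points of its chunk that go there. Each chunk but the first records the $2^g$ totals over all earlier chunks. For each of the $O(1/\delta)$ relevant values of $i$, every level of height divisible by $\kappa^i$ stores a jump: by $\kappa^i$ levels for the first tradeoff, and to the next height divisible by $\kappa^{i+1}$ for the second. Each jump is tabulated by one scan of its level, so preprocessing takes $O(n\log n)$ time.

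\section{The Data Structure}\label{sec:ds}

We describe two variants together. They differ in the lookup structure and in two parameters $\Delta$ and $s$:
\begin{center}
\begin{tabular}{llll}
\emph{small} variant: & $\Delta=2$, & $s=\kappa^3$, & lookups in $O(\kappa)$ time;\\
\emph{fast} variant: & $\Delta=\kappa$, & $s=1$, & lookups in $O(1)$ time.
\end{tabular}
\end{center}

\subsection{Empty rectangles that meet a line}

Form a tree $T$ of degree at most $\Delta$ from the root of $T_0$ and its nonempty nodes of height divisible by $\log\Delta$. Each node $v$ has a horizontal slab $\sigma_v\subseteq B$ with $P\cap\sigma_v=P_v$. The slab of the root is $B$, and horizontal \emph{splitters} cut $\sigma_v$ into the slabs of the children of $v$. For each splitter $\lambda$ of $v$ we have a \emph{subproblem}: given $q\in\sigma_v$, find the largest empty rectangle in $\sigma_v$ that contains $q$ and meets $\lambda$. There are $n-1$ subproblems, and their sizes $|P_v|$ sum to $O(\Delta n\log n)$.

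Let $R$ be an optimal rectangle for $q$, and let $v$ be the deepest node on the search path of $q$ with $R\subseteq\sigma_v$. If $v$ is a leaf, $R$ is one of the four maximal empty rectangles of $\sigma_v$. Otherwise $R$ meets one of the at most two splitters of $v$ that bound the child slab containing $q$. A query thus reduces to $O(\log n/\log\Delta)$ subproblems.

Fix one subproblem. Let $p_1,\dots,p_m$ be the points of $P_v$, with abscissas $x_1<\dots<x_m$, and let $x_0,x_{m+1}$ be the abscissas of the sides of $B$. For $0\le l\le r\le m$, let $h^+(l,r)$ be the distance from $\lambda$ to the lowest of the points $p_{l+1},\dots,p_r$ above $\lambda$, or to the top of $\sigma_v$ if there is none. Define $h^-(l,r)$ in the same way below $\lambda$. Then
\begin{equation}\label{eq:min}
h^\pm(l,r)=\min\{h^\pm(l,o),\,h^\pm(o,r)\}\qquad\text{for } l\le o\le r.
\end{equation}
Let $R(l,r)$ be the rectangle over $[x_l,x_{r+1}]$ that extends $h^+(l,r)$ above $\lambda$ and $h^-(l,r)$ below it. It is empty. Conversely, an empty rectangle in $\sigma_v$ that meets $\lambda$ lies in $R(l,r)$, where $[x_l,x_{r+1}]$ is the smallest such interval containing its $x$-projection. Define a triangular matrix, with rows $l$ and columns $r$, by
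\[
A(l,r)=(x_{r+1}-x_l)\bigl(h^+(l,r)+h^-(l,r)\bigr)+\zeta\cdot\bigl((m+1)l+r\bigr).
\]
Here $\zeta>0$ is a symbolic infinitesimal, so all entries are distinct. Two encodings (T1), of $O(m)$ bits, let us compute $h^\pm(l,r)$ and $A(l,r)$ with $O(1)$ lookups.

Suppose that $q=(q_x,q_y)$ lies at distance $\eta$ above $\lambda$; the other side is symmetric. Define $k$ by $x_k<q_x<x_{k+1}$, and put
\[
a=\min\{l\le k: h^+(l,k)>\eta\},\qquad c=\max\{r\ge k: h^+(k,r)>\eta\}.
\]
By \eqref{eq:min}, $q\in R(l,r)$ if and only if $a\le l\le k\le r\le c$. We therefore need to find $k,a,c$, and then the largest entry of $A$ in $[a,k]\times[k,c]$.

\subsection{Monotone tests on the columns}

Fix an index $o$, and consider the entries with $l\le o\le r$. The \emph{type} of $(l,r)$ is the pair of truth values of
\begin{equation}\label{eq:type}
h^+(o,r)<h^+(l,o)\qquad\text{and}\qquad h^-(o,r)<h^-(l,o).
\end{equation}
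The functions $h^\pm(l,o)$ are nondecreasing in $l$, and the functions $h^\pm(o,r)$ are nonincreasing in $r$. So each inequality, once true, stays true when $l$ or $r$ increases.

A type $\tau$ selects one term from each of the two minima in \eqref{eq:min}. Let $\varphi_\tau(l)$ be the sum of the selected terms of the form $h^\pm(l,o)$, and let $\psi_\tau(r)$ be the sum of those of the form $h^\pm(o,r)$. For \emph{all} $l\le o\le r$, put
\[
M_\tau(l,r)=(x_{r+1}-x_l)\bigl(\varphi_\tau(l)+\psi_\tau(r)\bigr)+\zeta\cdot\bigl((m+1)l+r\bigr).
\]
Then $A$ agrees with $M_\tau$ on the entries of type $\tau$.

A \emph{test} is a condition on a column $r\in[o,m]$. It is either one of the inequalities \eqref{eq:type} for a fixed row $l$, or the inequality $M_\tau(l',r)>M_\tau(l,r)$ for a fixed type $\tau$ and fixed rows $l<l'\le o$. Given $o$, a test is specified by at most two rows and $O(1)$ bits, and is evaluated with $O(1)$ lookups.

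\begin{lemma}\label{lem:test}
A test that holds at a column holds at all later columns.
\end{lemma}
\begin{proof}
We have seen this for \eqref{eq:type}. Up to terms independent of $r$, the difference $M_\tau(l',r)-M_\tau(l,r)$ equals
\[
x_{r+1}\bigl(\varphi_\tau(l')-\varphi_\tau(l)\bigr)-(x_{l'}-x_l)\,\psi_\tau(r).
\]
This is nondecreasing in $r$, because $\varphi_\tau$ is nondecreasing and $\psi_\tau$ is nonincreasing.
\end{proof}

The first column at which a test holds, if any, is its \emph{threshold}.

\subsection{Selecting among groups of rows}

Let $W$ be an interval of rows, divided into $g\ge2$ subintervals called its \emph{parts}. We take types and tests with respect to $o=\max W$. For a part $U$, write $A(U,r)=\max_{l\in U}A(l,r)$.

\begin{lemma}\label{lem:zones}
The columns $[o,m]$ can be divided into $O(g\log g)$ intervals, called \emph{zones}, with the following properties.
\begin{enumerate}
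\item[(a)] Each zone but the first begins at the threshold of a test whose rows lie in $W$.
\item[(b)] Each zone has a \emph{shortlist} of at most six parts such that, for every column $r$ of the zone, the maximum of $W\times\{r\}$ lies in a shortlisted part.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a part $U$ \emph{pure of type $\tau$} at $r$ if $(\min U,r)$ and $(\max U,r)$ both have type $\tau$. By monotonicity in $l$, all of $U\times\{r\}$ then has type $\tau$. Each inequality in \eqref{eq:type} switches at most once along a column, so at most two parts are impure at $r$.

First cut the columns at the at most $4g$ thresholds of the tests \eqref{eq:type} for the first and last rows of the parts. Between consecutive cuts, the set of impure parts and the types of the pure parts do not change.

Next fix $\tau$. The columns at which $U$ is pure of type $\tau$ form an interval, since they are the intersection of four prefixes or suffixes of $[o,m]$. Restrict $A(U,\cdot)$ to this interval. Let $U$ precede $V$, and let $r<r'$ lie in both domains. If $A(V,r)>A(U,r)$, then some row of $V$ beats every row of $U$ in column $r$ of $M_\tau$. By Lemma~\ref{lem:test} it also does so in column $r'$, so $A(V,r')>A(U,r')$. By (T4), the upper envelope of the restricted functions has $O(g\log g)$ pieces.

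Cut also between the pieces of each of the four envelopes. This defines the zones. The shortlist of a zone consists of the impure parts and the parts attaining the four envelopes there, which gives (b).

For (a), consider a cut between columns $\theta-1$ and $\theta$ that is not among the first cuts. For some $\tau$, the envelope passes there from a part $U$ to a part $V$. Both are pure of type $\tau$ at both columns, so $U$ precedes $V$ by the argument above. Let $l$ be the best row of $U$ at $\theta-1$, and let $l'$ be the best row of $V$ at $\theta$. Then
\begin{align*}
M_\tau(l,\theta-1)&=A(U,\theta-1)>A(V,\theta-1)\ge M_\tau(l',\theta-1),\\
M_\tau(l',\theta)&=A(V,\theta)>A(U,\theta)\ge M_\tau(l,\theta).
\end{align*}
By Lemma~\ref{lem:test}, the test $M_\tau(l',r)>M_\tau(l,r)$ has threshold exactly $\theta$.
\end{proof}

The \emph{champion} of a zone $Z$ is the row of the largest entry of $W\times Z$. The \emph{row selector} of $W$ consists of the zones, their shortlists, their champions, and an encoding (T1) of the sequence of these largest entries. The entries themselves are not stored.

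Given a column interval $J\subseteq[o,m]$, the selector locates the zones of the two endpoints of $J$ and returns their shortlists. If there are zones strictly between these two, it also returns the champion of the best such zone. Consider the maximum of $W\times J$. If its column lies in one of the two end zones, its row is in a returned part. Otherwise its row is the returned champion.

Reflection in a vertical line exchanges rows and columns, and Lemma~\ref{lem:test} needs only that the $\zeta$-term is a function of $l$ plus a function of $r$. So an interval $W$ of columns has a symmetric \emph{column selector}, which accepts row intervals in $[0,\min W]$.

\subsection{The stored intervals}

Let $b$ be the smallest power of $\kappa$ that is at least $\log^Cn$, where $C$ is a sufficiently large absolute constant. In bounds of the form $(m/b)\log^{O(1)}n$, the exponent will not depend on $C$.

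A \emph{dyadic} interval is an interval of indices $[i2^j,(i+1)2^j)$. A \emph{cell} is a dyadic interval whose length is a power of $\kappa$ between $s$ and $b$. Cells of length $s$ are \emph{atoms}, and cells of length $b$ are \emph{blocks}. We store a row selector and a column selector for each subinterval of $[0,m]$ of the following kinds.

\paragraph{(i) Runs.}
A run is a union of two or more consecutive cells of equal length, inside one cell of the next larger length. These cells are its parts. In particular, every cell other than an atom is a run. A run is determined by its first part and its number of parts, so there are $O(\kappa m/s)$ runs.

For a run we represent each zone boundary by the test of Lemma~\ref{lem:zones}(a). All the rows that the selector mentions lie in the run, so each is written as an offset of $O(\log b)=O(\log\log n)$ bits. A selector thus fits in a fixed-size record of $O(\kappa\log\kappa\log\log n)=O(\kappa^2)$ bits. These records are kept in $O(1)$ arrays and take $O(\kappa^3m/s)$ bits in all. We locate a column among the zones by binary search, evaluating $O(\log\log n)$ tests.

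\paragraph{(ii) Long dyadic intervals.}
These are the dyadic intervals of length at least $2b$. Their parts are their blocks, of which they have $O((m/b)\log n)$ in total.

\paragraph{(iii) Arms.}
An arm is a union of blocks that is a prefix or a suffix of a dyadic interval and is not itself dyadic. Its parts are its $O(\log n)$ maximal dyadic subintervals. There are $O((m/b)\log n)$ arms.

\medskip

For kinds (ii) and (iii) we store the zone boundaries explicitly, in a structure (T2). For such an interval $W$ we also store the five monotone lists
\begin{equation}\label{eq:lists}
x_{\min U},\qquad h^\pm(\min W,\min U),\qquad h^\pm(\max U,\max W),
\end{equation}
where $U$ ranges over the parts of $W$. Each value corresponds to a coordinate of a point, a splitter, or a side of $B$. We replace it by its rank among all these $O(n)$ coordinates, and use (T2) again. All this takes $(m/b)\log^{O(1)}n$ words, which is $O(m)$ bits for large $C$.

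Every part of a stored interval is a stored interval or an atom. Repeatedly passing to a part reaches an atom after at most $2+\log_\kappa b=O(1)$ steps.

\begin{lemma}\label{lem:split}
Any interval $I\subseteq[0,m]$ can be split, in $O(s)$ time, into $O(1)$ stored intervals and $O(s)$ single indices. Every long dyadic interval that occurs as a piece, or as a part of a piece, is a maximal dyadic subinterval of $I$.
\end{lemma}
\begin{proof}
Let $I_t$ be the union of the cells of length $t$ contained in $I$. The set $I\setminus I_s$ has fewer than $2s$ indices. For each of the $O(1)$ cell lengths $t<b$, the set $I_t\setminus I_{\kappa t}$ meets at most two cells of length $\kappa t$. It therefore consists of at most two pieces, each a run or an atom. We break atoms into single indices.

If $I_b$ is dyadic, it is the last piece. If it is nonempty and not dyadic, cut it at the midpoint of the smallest dyadic interval containing it. Each side is dyadic or an arm, and no dyadic subinterval of $I$ crosses the cut. This also proves the second assertion.
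\end{proof}

A subproblem thus needs $O(\kappa^3m/s)$ bits and $O(1)$ further words. Summing over all subproblems and adding the lookup structure gives $O(n)$ words in the small variant and $O(\kappa^4n)$ words in the fast variant.

\subsection{Answering a query}\label{sec:query}

We first find the ranks of $q_x$ and $q_y$ and the search path in $T$, in $O(\log n)$ time. Each relevant subproblem is then solved in two steps.

\paragraph{Finding $k$, $a$, and $c$.}
Split $[0,m]$ by Lemma~\ref{lem:split}, and identify the piece containing $k$ by looking up the abscissa at the first index of each piece. Within a stored interval containing $k$, the part containing $k$ is the last $U$ with $x_{\min U}<q_x$. We descend in this way to an atom, and scan it.

For $c$, split $[k,m]$ and take the last piece $W$ with $h^+(k,\min W)>\eta$. By \eqref{eq:min}, the part of $W$ containing $c$ is the last $U$ with $h^+(\min W,\min U)>\eta$, and we descend as before. The search for $a$ in $[0,k]$ is symmetric. In a run, a step of the descent is a binary search with $O(\log\log n)$ lookups. In any other stored interval it is a predecessor search in one of the lists \eqref{eq:lists}.

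\paragraph{Finding the maximum.}
Let $I$ and $J$ be any intervals with $\max I\le\min J$; the query needs $I=[a,k]$ and $J=[k,c]$. Split $I$ by Lemma~\ref{lem:split}. The single indices become \emph{candidate rows}. For each stored piece, call its row selector with $J$, make the returned champion a candidate, and recurse with the same $J$ into the at most twelve returned parts. When an atom is reached, all its rows become candidates.

The recursion has constant depth and branching. It therefore calls $O(1)$ selectors and yields $O(s)$ candidates, all in $I$. Let $(l^*,r^*)$ be the position of the maximum of $I\times J$. If a visited stored interval $W$ contains $l^*$, then $(l^*,r^*)$ is also the maximum of $W\times J$, so the selector of $W$ returns either $l^*$ or a part containing it. By induction, $l^*$ is a candidate.

Symmetrically, we obtain $O(s)$ candidate columns in $J$ that include $r^*$. Evaluating $A$ at all $O(s^2)$ pairs of candidates finds $(l^*,r^*)$.

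\medskip

A subproblem costs $O(s^2+\log\log n)$ lookups and other operations. The total query time is therefore $O(\kappa^7\log n)$ in the small variant. In the fast variant only $O(\log n/\log\log n)$ subproblems are solved, and the total is $O(\log n)$.

\subsection{Constructing the selectors}

While we build a subproblem we keep its points in an array, so lookups take $O(1)$ time. If $J$ is a single column, the search for candidate rows never uses champions. The same holds for the search for candidate columns if $I$ is a single row. Such a \emph{thin} query thus needs only zones and shortlists, and it finds its maximum in $O(s+\log\log n)=O(\kappa^3)$ time. We make two passes over the stored intervals, each in order of increasing length.

The first pass computes the zones and shortlists of all row and column selectors, following the proof of Lemma~\ref{lem:zones}. The first $4g$ thresholds are found by binary search. Each envelope is built by divide and conquer over the parts. To merge two envelopes we overlay their pieces, and in each resulting interval we find by binary search the at most one change of order between the two parts involved. This makes $O(g\log^2g)$ binary searches. Each value $A(U,r)$, together with the row attaining it, comes from a thin query in the shorter interval $U$. The same queries supply the rows $l,l'$ of the tests. A selector costs $O(\kappa^3g\log^2g\log n)$ time.

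The second pass computes the champions. For a zone $Z$ of a row selector, it suffices to maximize over $U\times Z$ for the shortlisted parts $U$. The selectors in $U$ are already complete, and give $O(s)$ candidate rows. For each candidate $l$, a thin query gives the maximum of $\{l\}\times Z$, using only the results of the first pass. A zone thus costs $O(\kappa^6)$ time. We then build the encoding (T1). Column selectors are treated symmetrically.

The runs of a subproblem take $m\kappa^{O(1)}\log n$ time in total, and its other stored intervals take $(m/b)\log^{O(1)}n=O(m)$ time. Over all subproblems this is $\kappa^{O(1)}n\log^2n$. The exponents of $\kappa$ in all our bounds are absolute constants, so taking $\delta$ to be a small multiple of $\eps$ gives our main theorem.

\begin{theorem}\label{main}
Let $P$ be a set of $n$ points in an axis-parallel rectangle $B$, and fix $\eps>0$. In $O(n\log^{2+\eps}n)$ deterministic time one can build a structure that reports a largest-area empty rectangle containing a query point, with either
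\begin{enumerate}
\item[(a)] $O(n)$ storage and $O(\log^{1+\eps}n)$ query time, or
\item[(b)] $O(n\log^\eps n)$ storage and $O(\log n)$ query time.
\end{enumerate}
\end{theorem}

\noindent{\bf Remark.}
For a slightly perturbed $\sqrt n\times\sqrt n$ grid in the unit square, every empty rectangle has area $O(1/\sqrt n)$, so $\Omega(\sqrt n)$ different answers occur. A query with real coordinates therefore needs $\Omega(\log n)$ comparisons, whatever the storage.

\section{A tight query bound for integer coordinates}

We now assume that all coordinates are integers of $O(\log n)$ bits.

\subsection{Constant time per subproblem}

Start from the fast variant. Store the zone boundaries and the lists \eqref{eq:lists} explicitly for runs too. The lists of runs and arms have polylogarithmic length, so fusion trees search them in $O(1)$ time. We keep coordinates in place of ranks. The storage becomes $O(\kappa^4n\log n)$ words.

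In a subproblem, only the searches in long dyadic intervals $D$ still take more than constant time. Each of them locates $q_x$ or $q_y$ in a fixed list belonging to $D$. This is clear for \eqref{eq:lists}. For the row selector of $D\subseteq[a,k]$, with $o=\max D$, a zone boundary $\theta$ satisfies
\[
\theta\le k\iff x_\theta<q_x,\qquad\qquad \theta\le c\iff h^+(o,\theta)>\eta,
\]
where the second equivalence uses $h^+(o,k)>\eta$ and \eqref{eq:min}. Column selectors are symmetric. We speed up all these searches together, by a form of fractional cascading~\cite{CG}.

\begin{lemma}\label{lem:casc}
Consider a family of open axis-parallel rectangles, each carrying $O(1)$ sorted lists of $x$- or $y$-coordinates, of total size $K\le n$. Suppose that every point lies in $O(\log^4n)$ of the rectangles. With $K\log^{O(1)}n$ storage and preprocessing, we can process a point $q$ in $O(\log n/\log\log n)$ time so that, afterwards, $q$ can be located in any list of any specified rectangle containing it in $O(1)$ time.
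\end{lemma}
\begin{proof}
By symmetry, consider only $y$-lists. Build a segment tree of degree $\lceil\log n\rceil$ on the $x$-projections. Each rectangle is stored at $O(\log^2n)$ nodes, whose spans partition its projection. For a node $u$, let $Y_u$ consist of the list entries and the top and bottom coordinates of all rectangles stored in the subtree of $u$.

Each of the intervals into which $Y_u$ cuts the $y$-axis points to the interval containing it at each child of $u$. It also keeps a fusion tree of the names of the rectangles stored at $u$ that cover it, together with its positions in their lists. These rectangles share a point, so there are $O(\log^4n)$ of them. The total size and construction time are $K\log^{O(1)}n$.

Given $q$, locate $q_y$ at the root by (T3), and walk down the search path of $q_x$, recording the interval of $q_y$ at each depth. With a fusion tree over the children of each node, a step takes $O(1)$ time. For a specified rectangle containing $q$, a fusion tree over its own $O(\log^2n)$ spans finds the node of the path that stores it. The interval recorded there gives the answer.
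\end{proof}

It remains to attach the lists of each $D$ to suitable rectangles. Let $D^+$ be the set of indices within distance $|D|$ of $D$. By Lemma~\ref{lem:split}, a searched $D$ is a maximal dyadic subinterval of an interval with endpoints among $0,m,k,a,c$. Hence $D^+$ contains one of these endpoints, and that endpoint is known at the time of the search. We give $D$ the following rectangles, each carrying a copy of its lists. As before, we describe only queries above $\lambda$.
\begin{enumerate}
\item If $D^+$ contains $0$ or $m$, the whole slab $\sigma_v$.
\item The vertical strip of $\sigma_v$ in which $k$ is within distance $2|D|$ of $D$.
\item Two rectangles for each dyadic interval $E$ that is longer than $D$, meets $D^+$, and whose right half begins at an index $e\le m$. Put
\[
a_e(\eta)=\min\{l\le e:h^+(l,e)>\eta\},\qquad c_e(\eta)=\max\{r\ge e:h^+(e,r)>\eta\}.
\]
The rectangles are $\{q: k\in E,\ a_e(\eta)\in D^+\}$ and $\{q: k\in E,\ c_e(\eta)\in D^+\}$. They are indeed rectangles, since $a_e$ and $c_e$ are monotone.
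\end{enumerate}

The first two kinds cover the cases where $D^+$ contains $0$, $m$, or $k$. Suppose that $a\in D^+$, and let $E$ be the smallest dyadic interval containing $a$ and $k$. If $|E|\le|D|$, the second rectangle contains $q$. Otherwise $a<e\le k$, so $a=a_e(\eta)$ by \eqref{eq:min}, and a rectangle of the third kind contains $q$. The case $c\in D^+$ is symmetric. Since $E$ is determined by the highest bit in which the two indices differ, we can name the rectangle in $O(1)$ time.

In one subproblem, $k$ lies in $O(\log n)$ intervals $E$, and any index is within distance $2|D|$ of $O(\log n)$ intervals $D$. So $q$ lies in $O(\log^2n)$ rectangles of that subproblem. It lies in the slabs of $O(\kappa\log n)$ subproblems, and hence in $O(\log^4n)$ rectangles overall. Each $D$ has $O(\log n)$ rectangles, so $K=(n/b)\log^{O(1)}n$. For large $C$, Lemma~\ref{lem:casc} adds only $O(n)$ storage and preprocessing. Each subproblem now takes $O(1)$ time, and a query takes $O(\log n/\log\log n)$ time.

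\subsection{A matching lower bound}

Fix integers $\beta$ and $d$. Call a pair $(\xi,\upsilon)$ of nonempty strings over $\{1,\dots,\beta\}$ with $|\xi|+|\upsilon|=d+1$ an \emph{edge}. We must store a set $F$ of edges and answer the following query: given $X,Y\in\{1,\dots,\beta\}^d$, is there $(\xi,\upsilon)\in F$ such that $\xi$ is a prefix of $X$ and $\upsilon$ is a prefix of $Y$? This asks whether the path from source $X$ to sink $Y$ is broken when $F$ is deleted from the butterfly of degree $\beta$ and depth $d$. P\u{a}tra\c{s}cu~\cite{Pat} proved that a structure with $S$ cells of $w$ bits needs $\Omega(d)$ probes per query, provided that $\beta=\Omega(w^2)$ and $\log\beta=\Omega(\log(S/\beta^d))$; see \cite[Theorem~1]{BL} for this formulation.

Let $B$ be the unit square, and put $\mu=\beta+1$. A string $\xi$ over $\{0,\dots,\beta\}$, read as leading digits in base $\mu$, defines a subinterval of $[0,1]$ of length $\mu^{-|\xi|}$. A pair of strings thus defines a rectangle $[\xi,\upsilon]$. Call it a \emph{tile} if $|\xi|+|\upsilon|=d+1$, where empty strings are allowed. All tiles have area $A_0=\mu^{-(d+1)}$, and every edge is a tile.

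Let $P_0$ consist of all interior points of $B$ of the form $(u\mu^{-i},u'\mu^{-j})$, with $u,u'$ integers, $i,j\ge1$, and $i+j=d+2$. Form $P$ by adding, for every tile $[\xi,\upsilon]$ \emph{not} in $F$, a \emph{marker} at the center of $[\xi0,\upsilon0]$. Then $|P|\le n_0$ for some $n_0=O(d\mu^{d+2})$ independent of $F$.

\begin{lemma}\label{lem:tiles}
Every tile of $F$ is empty. Every empty rectangle that is not contained in a tile of $F$ has area at most $(1-\frac1{2\mu})A_0$.
\end{lemma}
\begin{proof}
Given a rectangle in $B$ of positive area, let $i\ge1$ be smallest such that its open $x$-projection contains a multiple of $\mu^{-i}$. Define $j$ likewise for $y$. Its interior avoids $P_0$ if and only if $i+j\ge d+3$. This holds for every tile. Conversely, the rectangle lies in some $[\xi,\upsilon]$ with $|\xi|=i-1$ and $|\upsilon|=j-1$, so if $i+j\ge d+3$ it lies in a tile.

Suppose that the marker of $[\xi,\upsilon]$ lies in a different tile $[\xi',\upsilon']$. The two tiles then have different shapes, so $|\xi'|>|\xi|$ or $|\upsilon'|>|\upsilon|$. Accordingly, $\xi0$ is a prefix of $\xi'$ or $\upsilon0$ is a prefix of $\upsilon'$. Edges have no digit $0$, so $[\xi',\upsilon']$ is not in $F$. Hence the tiles of $F$ are empty.

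Finally, an empty rectangle inside a tile not in $F$ lies to the left of, to the right of, above, or below the marker of that tile. This gives the area bound.
\end{proof}

To obtain general position, put $\rho=\mu^{-(d+2)}/20$ and add $i\rho/n_0$ to both coordinates of the $i$th point. The original coordinates are multiples of $10\rho$, so the new ones are distinct. Moving each side of an empty rectangle inward by $\rho$ loses at most $4\rho$ of its area. It turns a rectangle that is empty for either of the two point sets into one that is empty for the other, unless it vanishes.

For a query $(X,Y)$, let $q$ be the center of $[X,Y]$. Its distance from the boundary of any tile of $F$ is at least $\mu^{-d}/2>2\rho$. If the answer is yes, then $q$ lies in a tile of $F$, and some empty rectangle containing $q$ has area at least $A_0-4\rho$. If the answer is no, a rectangle containing $q$ cannot shrink into a tile of $F$. By Lemma~\ref{lem:tiles}, every empty rectangle containing $q$ then has area at most $(A_0-10\rho)+4\rho$. One empty rectangle query therefore answers the butterfly query.

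Take $\beta=d^3$. Then $n=O(d\beta^{d+2})$ and $\log n=\Theta(d\log d)$. After scaling by $n_0/\rho$, all coordinates are integers of $O(\log n)$ bits. For $w=\Theta(\log n)$ and $S=n\log^{O(1)}n$ we have $\beta=\Omega(w^2)$ and $S/\beta^d\le d^{O(1)}$. So a query needs $\Omega(d)=\Omega(\log n/\log\log n)$ probes. Together with the preceding subsection, this proves the following.

\begin{theorem}\label{tight}
Suppose that all coordinates are integers of $O(\log n)$ bits, and fix $\eps>0$. A largest-area empty rectangle containing a query point can be found in $O(\log n/\log\log n)$ time, with $O(n\log^{1+\eps}n)$ storage and $O(n\log^{2+\eps}n)$ preprocessing time. In the cell-probe model with $\Theta(\log n)$-bit cells, every structure of size $n\log^{O(1)}n$ for this problem has worst-case query time $\Omega(\log n/\log\log n)$.
\end{theorem}

\end{document}
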